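\documentclass[11pt]{amsart}

\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\D}{\mathcal{D}}

\title[GL(2)-geometry and divisibility of binary forms]{GL(2)-geometry and divisibility of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kry\'nski's theorem on the complex geometry of $GL(2)$-structures. It covers the canonical connection, the associated almost-complex structure, the criterion for its integrability, and the relation to half-integrability, including the equivalence in dimension 4. The proof rests on one observation: a derivation lowers the multiplicity of a linear factor of a binary form by at most one. Beyond linear algebra and the basic formalism of connections, only the Frobenius theorem and the first Bianchi identity are used.
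\end{abstract}

\maketitle

\section{Introduction}

A $GL(2)$-structure presents the tangent vectors of a manifold $M$ as binary forms of degree $k=\dim M-1$. If $\dim M=2l$, the forms divisible by the $l$-th power of a given linear form make up an $l$-dimensional plane. The structure is called \emph{half-integrable} if each of these planes is tangent to a submanifold all of whose tangent spaces are of the same kind. Integrable $GL(2)$-structures occur in the study of exotic holonomy, ordinary differential equations and dispersionless systems, see \cite{B,DT,FK,KM}.

Kry\'nski \cite{K} related this geometry to complex geometry. His main result, which is spread over Theorems 4.1, 4.2, 5.1, 6.3, 6.4 and 6.6 of \cite{K}, is the following. In dimension at least 4, a trace condition on the torsion singles out a canonical $GL(2)$-connection. In even dimension, every $GL(2)$-connection defines an almost-complex structure on a bundle over $M$, which is integrable exactly when the $(0,2)$-parts of the torsion and the curvature vanish. In that case the holomorphic sections of the bundle are complex structures on $M$, and the $GL(2)$-structure is half-integrable. In dimension 4, conversely, half-integrability makes the canonical almost-complex structure integrable. The proof in \cite{K} uses a decomposition into real harmonic polynomials, structure equations in a complex coframe, the determinants of a system of $4(k+1)$ linear equations, a limiting argument with local holomorphic sections, and Bryant's theory of 4-dimensional structures \cite{B}.

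Two of these steps also fall under earlier general theorems. Sierra and Vald\'es \cite[Theorems 1.1 and 2.1]{SV}, see also \cite[Section 2]{ES}, showed that the same trace condition determines a connection whenever the structure algebra is closed under transposition and has zero first prolongation. For our algebra the last property is classical, and can be read off from the classification in \cite{KN}. Integrability criteria for twistor spaces in terms of torsion and curvature go back to B\'erard-Bergery and Ochiai \cite{BO} and to O'Brian and Rawnsley \cite{OR}, see also \cite[Section 1]{P}. We borrow the ideas behind both results, but not the results themselves. From LeBrun and Mason \cite{LM} we take the picture of a complex twistor distribution that degenerates to a real one along the real points of the fibers.

Our aim is to prove the whole result, with no additional hypotheses, from the Leibniz rule for the power of a linear form. The statements are not new, and the simplification lies in three places. First, a comparison of degrees replaces the determinants of \cite{K}, and needs no classification of prolongations. Second, a single bracket computation serves for both the complex and the real twistor distribution. It gives the integrability criterion without structure equations in a coframe, and half-integrability without holomorphic sections or the Newlander--Nirenberg theorem. Third, the count $24-8=16$ replaces the appeal to \cite{B} in dimension 4. No representation is decomposed into irreducible components.

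Section \ref{secPre} fixes the notation and records the Leibniz rule. Section \ref{secJ} treats the almost-complex structure and Section \ref{secCon} the canonical connection. Half-integrability is the subject of Section \ref{secHalf}.

\section{Preliminaries on binary forms and connections}\label{secPre}

All objects are smooth. A $GL(2)$-structure on a manifold $M$ of dimension $k+1$ is an identification $TM\simeq S^k(E)$, where $E$ is a real vector bundle of rank 2. A basis $(x,y)$ of $E_p$ turns the symmetric algebra of $E_p$ into the polynomial ring $\R[x,y]$, so we may speak of divisibility of tangent vectors. The same applies to the complexification $E^\C$. The frames $(x^k,x^{k-1}y,\ldots,y^k)$ form a bundle $B(E)$. This is the frame bundle of $E$ for odd $k$, and its quotient by $\pm1$ for even $k$.

A $GL(2)$-connection $\phi=(\phi^i_j)$ on $B(E)$ is therefore the same as a linear connection $\nabla$ on $E$. For the tautological basis $(x,y)$ we write, with the index convention of \cite{K},
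\begin{equation}\label{eqphi}
\nabla x=\phi^1_1x+\phi^1_2y,\qquad \nabla y=\phi^2_1x+\phi^2_2y.
\end{equation}
Covariant derivatives and endomorphisms of $E$ extend to derivations of the symmetric algebra. In particular $\nabla$ and its curvature $R$ act on $TM$, and the torsion is $T(X,Y)=\nabla_XY-\nabla_YX-[X,Y]$. All tensors are extended complex-linearly. We denote by $\fg_k\subset\operatorname{End}(T_pM)$ the isomorphic image of $\operatorname{End}(E_p)$.

\begin{lemma}\label{lemDiv}
Let $\partial$ be one of these derivations, and let $e$ be a nowhere vanishing section of $E$ or $E^\C$. If $F$ is divisible by $e^m$, $m\geq1$, then $\partial F$ is divisible by $e^{m-1}$. If moreover $\partial e$ is a multiple of $e$, then $\partial F$ is divisible by $e^m$.
\end{lemma}
\begin{proof}
We have $\partial(e^mQ)=me^{m-1}(\partial e)Q+e^m\partial Q$.
\end{proof}

The lemma holds equally for the pullback of $(E,\nabla)$ under any map to $M$.

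Suppose that $k+1=2l$. For a non-zero $e$ in $E_p$, or in $E_p^\C$, let $\langle e\rangle$ be the real, or complex, line spanned by $e$, and put
$$
A_e=e^l\,S^{l-1}(E_p)\subset T_pM,\qquad\text{or}\qquad A_e=e^l\,S^{l-1}(E^\C_p)\subset T^\C_pM.
$$
Thus $A_e$ is the $l$-dimensional space of vectors divisible by $e^l$.

\begin{definition}
The real subspaces $A_e$ are the \emph{$\alpha_l$-planes}. An \emph{$\alpha_l$-submanifold} is a submanifold having an $\alpha_l$-plane as its tangent space at each point. The structure is \emph{half-integrable} if every $\alpha_l$-plane is a tangent space of some $\alpha_l$-submanifold.
\end{definition}

\section{Almost-complex structures in even dimension}\label{secJ}

In this section $k+1=2l$ and $\phi$ is an arbitrary $GL(2)$-connection. We treat simultaneously the two bundles
$$
P(E)\qquad\text{and}\qquad Z=P(E^\C)\setminus P(E)
$$
of real and of non-real lines. Vectors are real on $P(E)$ and complexified on $Z$. In both cases $\pi$ denotes the projection to $M$, and we pull back $E$, $TM$ and $\nabla$ by $\pi$. Let $e$ be a local nowhere vanishing section of the tautological line bundle, and define
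$$
\D=\{U\ |\ \pi_*U\in A_e,\ \ \nabla_Ue\in\langle e\rangle\}.
$$
This does not depend on the choice of $e$. With a local frame $(x,y)$ of $E$ we can take $e=y-\lambda x$, where $\lambda$ is a fiber coordinate, real on $P(E)$ and non-real on $Z$. Then $\nabla e\equiv(\beta-d\lambda)x$ modulo $e$, for a 1-form $\beta$ that vanishes on vertical vectors. So the second condition on $U$ reads $d\lambda(U)=\beta(U)$. It follows that $\D$ is a smooth distribution with $\pi_*\D=A_e$. On $P(E)$ it has rank $l$ and contains no non-zero vertical vector. On $Z$ it has rank $l+1$, and its vertical part is spanned by $\partial/\partial\bar\lambda$.

\begin{lemma}\label{lemInv}
On either bundle, $\D$ is involutive if and only if at every point $[e]$ of that bundle
\begin{equation}\label{eqTR}
T(X,Y)\in A_e\quad\text{and}\quad R(X,Y)e\in\langle e\rangle\qquad\text{for all }X,Y\in A_e.
\end{equation}
\end{lemma}
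\begin{proof}
Let $U,W$ be sections of $\D$, and put $X=\pi_*U$, $Y=\pi_*W$. The formulae defining torsion and curvature, pulled back by $\pi$, are
\begin{align*}
\pi_*[U,W]&=\nabla_UY-\nabla_WX-T(X,Y),\\
\nabla_{[U,W]}e&=\nabla_U\nabla_We-\nabla_W\nabla_Ue-R(X,Y)e.
\end{align*}
The operators $\nabla_U$ and $\nabla_W$ preserve the sections of $\langle e\rangle$, and hence those of $A_e$ by Lemma \ref{lemDiv}. Thus $[U,W]$ lies in $\D$ exactly when $T(X,Y)\in A_e$ and $R(X,Y)e\in\langle e\rangle$. Since $\pi_*\D=A_e$, the lemma follows.
\end{proof}

We now express this in the notation of \cite{K}. On $B(E)$ put $z=x+\i y$, where $(x,y)$ is the tautological basis. The group $CO(2)\simeq\C^*$ of rotations and dilations acts by rescaling $z$, so the map $q(x,y)=[z]$ identifies $B(E)/CO(2)$ with $Z$. Define complex 1-forms $\xi^{k,0},\ldots,\xi^{k,l-1}$ and $\zeta$ on $B(E)$ by
$$
\omega=\frac12\sum_{j=0}^{l-1}\left(\xi^{k,j}z^j\bar z^{k-j}+\bar\xi^{k,j}\bar z^jz^{k-j}\right),\qquad
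\zeta=(\phi^1_2+\phi^2_1)+\i(\phi^2_2-\phi^1_1),
$$
where $\omega$ is the soldering form. The forms $\xi^{k,j}$ vanish simultaneously on precisely those vectors that project into $A_z$. Moreover $y\equiv\i x$ modulo $z$, so \eqref{eqphi} gives
\begin{equation}\label{eqzeta}
\nabla z\equiv\i\zeta\,x\mod z.
\end{equation}

\begin{theorem}[{\cite[Theorem 4.1]{K}}]\label{thmJ}
For every $GL(2)$-connection $\phi$ on a manifold of dimension $k+1=2l$, the bundle $B(E)/CO(2)$ has a unique almost-complex structure $\fJ_\phi$ such that the pullbacks of its $(1,0)$-forms to $B(E)$ are spanned by $\xi^{k,0},\ldots,\xi^{k,l-1}$ and $\zeta$. Its bundle of $(0,1)$-vectors is $\D$.
\end{theorem}
\begin{proof}
If $U\in\D\cap\bar\D$, then $\pi_*U$ is divisible by the coprime forms $e^l$ and $\bar e^l$. Its degree is $k<2l$, so it is zero. Hence $U$ is a multiple of both $\partial/\partial\bar\lambda$ and $\partial/\partial\lambda$, and $U=0$. As $\dim Z=2l+2$, we get $T^\C Z=\D\oplus\bar\D$, so $\D$ is the $(0,1)$-bundle of an almost-complex structure. By \eqref{eqzeta} and the sentence before it, the common kernel of the forms $\xi^{k,j}$ and $\zeta$ is $q_*^{-1}\D$. This gives the description of the $(1,0)$-forms and the uniqueness.
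\end{proof}

Let $\Theta$ and $\Omega$ be the torsion and curvature forms on $B(E)$, that is, $T$ and $R$ written in the basis $(x,y)$. Apply to $\Theta$ the linear functionals that produce the $\xi^{k,j}$ from $\omega$, and to $\Omega$ the one that produces $\zeta$ from $\phi$. The coefficients of $\bar\xi\wedge\bar\xi$ in the resulting 2-forms are denoted by $T^{(0,2)}$ and $C^{(0,2)}$, respectively. As usual, an almost-complex structure is \emph{integrable} if its $(0,1)$-bundle is involutive.

\begin{theorem}[{\cite[Theorem 4.2]{K}}]\label{thmInt}
The following are equivalent:
\begin{enumerate}
\item $\fJ_\phi$ is integrable;
\item condition \eqref{eqTR} holds at every $[e]\in Z$;
\item $T^{(0,2)}=0$ and $C^{(0,2)}=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first two statements are equivalent by Lemma \ref{lemInv}. The $\bar\xi\wedge\bar\xi$ part of a horizontal 2-form is its restriction to $A_z$. Hence $T^{(0,2)}=0$ means that $T(A_z,A_z)\subset A_z$. By the computation \eqref{eqzeta}, with $\Omega$ in place of $\phi$, the equation $C^{(0,2)}=0$ means that $R(A_z,A_z)z\subset\langle z\rangle$. Together these are \eqref{eqTR} at $[z]$.
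\end{proof}

\section{The canonical connection}\label{secCon}

Here $k\geq3$ may have either parity. Write $V=T_pM$ and
$$
\fg_k^\perp=\{\psi\in\operatorname{End}(V)\ |\ \tr(\eta\circ\psi)=0\ \text{ for all }\eta\in\fg_k\}.
$$
If $\nabla$ is one $GL(2)$-connection, the others are $\nabla+\Psi$, where $\Psi$ is a 1-form with values in $\fg_k$. The torsion of $\nabla+\Psi$ is $T+\delta\Psi$, where
$$
\delta\colon V^*\otimes\fg_k\to\Lambda^2V^*\otimes V,\qquad \delta\Psi(X,Y)=\Psi(X)Y-\Psi(Y)X.
$$

\begin{lemma}\label{lemInj}
If $k\geq3$, then $\delta$ is injective.
\end{lemma}
\begin{proof}
Let $\delta\Psi=0$, and let $(x,y)$ be any basis of $E_p$. By Lemma \ref{lemDiv}, the form $\Psi(x^k)y^k=\Psi(y^k)x^k$ is divisible by $y^{k-1}$ and by $x^{k-1}$. Its degree is $k<2k-2$, so it vanishes. By continuity $\Psi(x^k)y^k=0$ for all $x,y\in E_p$. Since the $k$-th powers span $V$, we get $\Psi=0$.
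\end{proof}

What remains is an orthogonal projection, which is the mechanism behind the criterion of \cite{SV}.

\begin{theorem}[{\cite[Theorem 5.1]{K}}]\label{thmCon}
A $GL(2)$-structure on a manifold of dimension $k+1>3$ has exactly one $GL(2)$-connection whose torsion satisfies $T(X,\cdot)\in\fg_k^\perp$ for every tangent vector $X$.
\end{theorem}
\begin{proof}
Choose a Euclidean metric on $E$, and give $S^k(E)\subset E^{\otimes k}$ the induced metric. The transpose of the action of $a\in\operatorname{End}(E_p)$ is the action of $a^t$, so $\fg_k$ is closed under transposition. For an orthonormal basis $(X_i)$ of $V$, the skew-symmetry of $T$ gives
$$
\langle T,\delta\Psi\rangle=2\sum_{i,j}\langle T(X_i,X_j),\Psi(X_i)X_j\rangle=2\sum_i\tr\left(\Psi(X_i)^t\circ T(X_i,\cdot)\right).
$$
The $\Psi(X_i)^t$ are arbitrary elements of $\fg_k$. Therefore the condition of the theorem is equivalent to
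\begin{equation}\label{eqperp}
T\perp\im\delta.
\end{equation}
Now start from any connection $\nabla$ on $E$. By Lemma \ref{lemInj} there is exactly one $\Psi$ with $T+\delta\Psi\perp\im\delta$, namely $\Psi=-(\delta^t\delta)^{-1}\delta^tT$, and it is smooth.
\end{proof}

The condition in the theorem does not involve the auxiliary metric. We call this connection \emph{canonical}, and for odd $k$ we use the same word for its almost-complex structure.

\section{Half-integrability and the twistor space}\label{secHalf}

Let again $k+1=2l$. A local section $\sigma=[e]$ of $Z$ defines an almost-complex structure on its domain, with $(0,1)$-bundle $A_e$. The section is \emph{holomorphic} if $\sigma_*A_e\subset\D$, that is, if $\nabla_Xe\in\langle e\rangle$ for all $X\in A_e$.

\begin{theorem}[{\cite[Theorems 6.3 and 6.4]{K}}]\label{thmHalf}
Suppose that $\fJ_\phi$ is integrable for some $GL(2)$-connection $\phi$ on a manifold of even dimension. Then the $GL(2)$-structure is half-integrable. Moreover, the almost-complex structure defined by any holomorphic section of $B(E)/CO(2)$ is integrable.
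\end{theorem}
\begin{proof}
By Theorem \ref{thmInt}, condition \eqref{eqTR} holds on $Z$. The subspaces $A_e$ and $\langle e\rangle$ depend continuously on $[e]\in P(E^\C)$, so this condition is closed. As $Z$ is dense in $P(E^\C)$, it holds for real $e$ too, and in particular for real $X,Y\in A_e$. By Lemma \ref{lemInv} the real distribution $\D$ on $P(E)$ is involutive. The Frobenius theorem gives a leaf through any point $[e]\in P(E)$. At each point of the leaf, $\pi_*$ maps the tangent space isomorphically onto an $\alpha_l$-plane. Hence a small piece of the leaf projects to an $\alpha_l$-submanifold tangent to $A_e$.

For the second claim, let $[e]$ be a holomorphic section and let $X,Y$ be sections of $A_e$. Each term of $[X,Y]=\nabla_XY-\nabla_YX-T(X,Y)$ lies in $A_e$, by Lemma \ref{lemDiv} and \eqref{eqTR}.
\end{proof}

For the converse in dimension 4 we describe the image of $\delta$. Let $k=3$, fix a basis $(x,y)$ of $E_p$, and put $v_j=x^{3-j}y^j$. For $e=y-\lambda x$ the plane $A_e$ is spanned by $e^2x=\lambda^2v_0-2\lambda v_1+v_2$ and $e^2y=\lambda^2v_1-2\lambda v_2+v_3$. Writing $v_{ij}=v_i\wedge v_j$, we have
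\begin{equation}\label{eqPl}
e^2x\wedge e^2y=\lambda^4v_{01}-2\lambda^3v_{02}+\lambda^2(v_{03}+3v_{12})-2\lambda v_{13}+v_{23}.
\end{equation}

\begin{lemma}\label{lemIm}
Let $k=3$. A tensor $S\in\Lambda^2V^*\otimes V$ lies in $\im\delta$ if and only if $S(e^2x,e^2y)$ is divisible by $e=y-\lambda x$ for every $\lambda\in\R$.
\end{lemma}
\begin{proof}
Let $\tau_S(\lambda)$ be the value of the cubic $S(e^2x,e^2y)$ at $(x,y)=(1,\lambda)$. The divisibility condition says that $S$ is in the kernel of the linear map $\tau\colon S\mapsto\tau_S\in\R[\lambda]$. If $S$ sends one $v_{ij}$ to $v_m$ and the other five to zero, then $\tau_S$ is $\lambda^m$ times the coefficient of $v_{ij}$ in \eqref{eqPl}. So the image of $\tau$ contains $1,\lambda,\ldots,\lambda^7$, and $\dim\ker\tau\leq24-8=16$. On the other hand, $\im\delta\subset\ker\tau$ by Lemma \ref{lemDiv}, and $\dim\im\delta=16$ by Lemma \ref{lemInj}.
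\end{proof}

\begin{theorem}[{\cite[Theorem 6.6]{K}}]\label{thmFour}
For a $GL(2)$-structure in dimension 4 the following are equivalent:
\begin{enumerate}
\item the structure is half-integrable;
\item the canonical connection is torsion-free;
\item the canonical almost-complex structure is integrable.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\nabla$ be the canonical connection, and assume that the structure is half-integrable. Take a frame $(x,y)$ of $E$ near $p$, a number $\lambda_0\in\R$, and an $\alpha_2$-submanifold $N$ with $T_pN=A_{y-\lambda_0x}$. Near $p$ we have $TN=A_e$ with $e=y-\lambda x$. The function $\lambda$ on $N$ is smooth, because by \eqref{eqPl} $-2\lambda$ is a ratio of two Pl\"ucker coordinates of $TN$. The fields $X=e^2x$ and $Y=e^2y$ are tangent to $N$, so $[X,Y]\in A_e$. By Lemma \ref{lemDiv}, $\nabla_XY$ and $\nabla_YX$ are divisible by $e$, and hence so is $T(X,Y)$. Since $\lambda_0$ was arbitrary, Lemma \ref{lemIm} gives $T_p\in\im\delta$. By \eqref{eqperp}, $T_p=0$.

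Next assume that $T=0$, and let $(e,f)$ be any basis of $E_p^\C$. The first Bianchi identity for the vectors $e^3$, $e^2f$, $ef^2$ reads
$$
R(e^3,e^2f)(ef^2)+R(e^2f,ef^2)(e^3)+R(ef^2,e^3)(e^2f)=0.
$$
The last two terms are divisible by $e$, by Lemma \ref{lemDiv}. The first is congruent to $f^2\cdot R(e^3,e^2f)e$ modulo $e$. Hence $R(e^3,e^2f)e\in\langle e\rangle$. As $e^3$ and $e^2f$ span $A_e$, condition \eqref{eqTR} holds, and the canonical almost-complex structure is integrable by Theorem \ref{thmInt}.

The remaining implication is contained in Theorem \ref{thmHalf}.
\end{proof}

\begin{remark}
The equivalence of the first two statements is the result that \cite{K} quotes from \cite{B}; here it is obtained along the way. The polynomial $\tau_T$ of degree at most 7 plays the role of Bryant's intrinsic torsion. Its vanishing is the bracket criterion for torsion-freeness, consisting of eight linear equations, that is recalled in \cite[Section 4]{KM}.
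\end{remark}

\begin{thebibliography}{99}

\bibitem{BO} L.~B\'erard-Bergery, T.~Ochiai, \emph{On some generalizations of the construction of twistor spaces}, in: Global Riemannian Geometry (Durham symposium), Ellis Horwood, 1984.

\bibitem{B} R.~L.~Bryant, \emph{Two exotic holonomies in dimension four, path geometries, and twistor theory}, Proc. Sympos. Pure Math. 53 (1991), 33--88.

\bibitem{DT} M.~Dunajski, P.~Tod, \emph{Paraconformal geometry of $n$th-order ODEs, and exotic holonomy in dimension four}, J. Geom. Phys. 56 (2006), 1790--1809.

\bibitem{ES} F.~Etayo, R.~Santamar\'{\char16}a, \emph{The well adapted connection of a $(J^2=\pm1)$-metric manifold}, arXiv:1512.03586.

\bibitem{FK} E.~V.~Ferapontov, B.~Kruglikov, \emph{Dispersionless integrable hierarchies and $GL(2,\R)$ geometry}, arXiv:1607.01966.

\bibitem{KN} S.~Kobayashi, T.~Nagano, \emph{On filtered Lie algebras and geometric structures I--III}, J. Math. Mech. 13 (1964) and 14 (1965).

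\bibitem{K} W.~Kry\'nski, \emph{GL(2)-geometry and complex structures}, arXiv:1910.12669. Theorem numbers refer to the version of October 2019.

\bibitem{KM} W.~Kry\'nski, T.~Mettler, \emph{$GL(2)$-structures in dimension four, $H$-flatness and integrability}, arXiv:1611.08228.

\bibitem{LM} C.~LeBrun, L.~J.~Mason, \emph{Nonlinear gravitons, null geodesics, and holomorphic disks}, Duke Math. J. 136 (2007), 205--273.

\bibitem{OR} N.~R.~O'Brian, J.~H.~Rawnsley, \emph{Twistor spaces}, Ann. Global Anal. Geom. 3 (1985), 29--58.

\bibitem{P} R.~Pantilie, \emph{On a class of twistorial maps}, arXiv:math/0702385.

\bibitem{SV} J.~M.~Sierra, A.~Vald\'es, \emph{A canonical connection associated with certain $G$-structures}, Czechoslovak Math. J. 47 (1997), 73--82.

\end{thebibliography}

\end{document}
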